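\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\stab}{\mathrm{Stab}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PERM}{\mathrm{PERM}}
\newcommand{\perm}{\mathrm{perm}}
\newcommand{\ORB}{\mathrm{ORB}}

\begin{document}

\title{A Short Proof of the Symmetric Circuit\\ Lower Bound for the Permanent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dawar and Wilsenach proved that, in characteristic zero, an arithmetic circuit
for the permanent that is symmetric under simultaneous row and column
permutations must have an exponentially large orbit of gates. We give a short,
self-contained proof of this theorem. It is an induction on degree, and uses no
support theorem, Boolean circuits, logic or pebble games. The same proof works
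over every field of characteristic other than two, which answers a question of
theirs.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Valiant conjectured~\cite{Valiant79} that, outside characteristic two, the
permanent has no arithmetic circuits of polynomial size. Proofs were announced
in November 2026 (see~\cite{Raz26} for an account), but the bounds they give are
far from exponential. Exponential bounds are known for several restricted kinds
of circuit. Among the restrictions, symmetry is notable for telling the
permanent apart from the determinant.

A circuit on a matrix of variables is \emph{square symmetric} if permuting the
rows and the columns by one and the same permutation always induces an
automorphism of the circuit. Dawar and Wilsenach~\cite{DW} showed that in
characteristic zero the determinant has such circuits of polynomial size. Their
main theorem is that the permanent has none of size $2^{o(n)}$, or even of
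\emph{orbit size} $2^{o(n)}$. In odd characteristic they obtained the lower
bound for \emph{matrix symmetric} circuits, where rows and columns are permuted
independently, and asked whether square symmetry is enough.

Their proof has several stages. The circuit is translated into a Boolean
threshold circuit and made rigid. A support theorem~\cite{DWrank} shows that
each gate is fixed by all permutations that fix a few indices, and this gives a
translation into counting logic~\cite{AD}. The logic cannot distinguish certain
pairs of graphs, built from expanders by the method of Cai, F\"urer and
Immerman~\cite{CFI}. Finally, an analysis of the perfect matchings in these
graphs shows that the permanent does distinguish them.

In this paper we prove an orbit size lower bound of
$1.1^{\lfloor n/24\rfloor}$ for square symmetric circuits, in every
characteristic other than two, by a direct argument. We substitute for the input
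a matrix $M$ whose entries are affine in $6r$ new variables, where
$r=\lfloor n/24\rfloor$, and look only at multilinear monomials. Counting
characters shows that a polynomial with a small orbit acquires no such monomial
of degree between $2r$ and $4r$. A product of two polynomials of degree below
$2r$ cannot jump over this gap. Hence no gate reaches degree $2r$, whereas the
permanent of $M$ has degree $6r$. The proofs rely on no outside results beyond
elementary facts about group actions and vector spaces over $\ff_2$.

\paragraph*{Related Work.}
The closest earlier proofs are those in~\cite{DW} and its sequel~\cite{DWdet}.
The sequel plays bijection games directly on circuits. This removes the
translations, but keeps the support theorem and, for the permanent, the analysis
of matchings. More recent work~\cite{DPS,DwPS,DDPS} characterises the power of
matrix symmetric circuits in characteristic zero by homomorphism polynomials. It
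too rests on supports. Like~\cite{DPS}, we handle a product gate by sorting its
children into orbits. For other models, symmetric lower bounds that avoid
supports were given by Rossman~\cite{Rossman} and Pago~\cite{Pago}. We know of
no earlier answer to the question about odd characteristic.

Several of our ingredients are borrowed. The matrix $M$ is a weighted form of
the construction of~\cite{CFI}, whose use for the permanent is due to~\cite{DW}.
Curticapean~\cite{Curticapean} uses the same construction to isolate one pattern
in a sum of homomorphism counts. Lemma~\ref{lem:characters} is a case of the
counting behind Clifford's theorem~\cite{Clifford}, and torus weights play a
comparable role in the work of Landsberg and Ressayre~\cite{LR}.
Lemma~\ref{lem:expander} is the usual probabilistic construction of
expanders~\cite{Pinsker}. Looking between one third and two thirds of the degree
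goes back at least to Hyafil~\cite{Hyafil}, and a degree gap for edge sets of an
expander underlies the polynomial calculus lower bounds for Tseitin
formulas~\cite{BGIP}. Our contribution is to show that such a gap follows from
orbit size alone and survives products of unbounded fan-in, and to give a matrix
whose permanent lies visibly beyond it.

Sections~\ref{sec:background} and~\ref{sec:circuits} contain the definitions,
and Section~\ref{sec:characters} the one fact about permutation groups that we
need. The lower bound is proved in Sections~\ref{sec:main}
and~\ref{sec:construction}. Section~\ref{sec:zero-one}, which that proof does
not use, extends it to circuits that are only correct on $\{0,1\}$-matrices.

\section{Background}\label{sec:background}

Throughout, $\ff$ is a field of characteristic other than two, and
$[n]=\{1,\dots,n\}$. We work with polynomials over $\ff$ in the variables
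$x_{pq}$, for $p,q\in[n]$, and in particular with
$\PERM_n=\sum_{\sigma\in\sym_n}\prod_{p}x_{p,\sigma p}$. The group $\sym_n$ acts
on polynomials by $\sigma x_{pq}=x_{\sigma p,\sigma q}$, and elementwise on
multisets of polynomials.

For a group $N$ acting on a set, $\stab_N(\omega)$ is the stabiliser of the
element $\omega$. If $N$ is abelian, all elements of an orbit have the same
stabiliser. A \emph{character} of a finite $\ff_2$-vector space $N$ is a map
$(-1)^{\ell}$, where $\ell$ is a linear form on $N$. Exactly $[N:K]$ characters
are trivial on a given subgroup $K$, and the values of a non-trivial character
sum to zero.

\section{Symmetric Circuits}\label{sec:circuits}

We use the model of~\cite{DW}. An \emph{arithmetic circuit} is a finite directed
acyclic graph with one output gate. Its input gates carry variables or elements
of $\ff$, and its other gates carry $+$ or $\times$ and may have any number of
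children. An \emph{automorphism extending} $\sigma\in\sym_n$ is a permutation of
the gates that preserves wires, operations and constants, and takes the input
$x_{pq}$ to $x_{\sigma p,\sigma q}$. A circuit $C$ is \emph{square symmetric} if
every $\sigma\in\sym_n$ has such an extension, which need not be unique. The
\emph{orbit} of a gate is the set of its images under all these automorphisms.
The \emph{orbit size} $\ORB(C)$ is the largest size of an orbit, so it is at
most the number of gates.

Write $f_g$ for the polynomial computed at a gate $g$, and $\mathcal{C}_g$ for
the multiset of the polynomials computed at its children. The following
observation is all that we use of the symmetry of a circuit.

\begin{lemma}\label{lem:gates}
If $g$ is a gate of a square symmetric circuit $C$, then the $\sym_n$-orbits of
$f_g$ and of $\mathcal{C}_g$ each have at most $\ORB(C)$ elements.
\end{lemma}
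\begin{proof}
If $\alpha$ is an automorphism extending $\sigma$, then
$\sigma f_g=f_{\alpha g}$ and $\sigma\mathcal{C}_g=\mathcal{C}_{\alpha g}$, by
induction on the depth of $g$. There are at most $\ORB(C)$ possibilities for
$\alpha g$.
\end{proof}

\section{Characters and Orbit Size}\label{sec:characters}

Let $A=\ff_2^3$ and $V=[m]$, where $8m\le n$, and identify $V\times A$ with a
subset of $[n]$. We regard $N=A^V$ and $L=\GL(A)^V$ as subgroups of $\sym_n$.
They fix the points outside $V\times A$, and $t\in N$ and $\gamma\in L$ act by
\[
  t(v,a)=(v,a+t_v),\qquad \gamma(v,a)=(v,\gamma_v a).
\]
Thus $N$ is abelian, and $\gamma t\gamma^{-1}$ is the element
$(\gamma_vt_v)_{v\in V}$ of $N$. A character of $N$ is a product of characters
of $A$, one for each $v\in V$. Its \emph{weight} is the number of these
components that are non-trivial.

\begin{lemma}\label{lem:characters}
Let $\sym_n$ act on a set, and let $\omega$ be an element with orbit $\Omega$.
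If a character $\chi$ of $N$ of weight $k$ is trivial on $\stab_N(\omega)$, then
$|\Omega|\ge 7^k$.
\end{lemma}
\begin{proof}
Let $\mathcal{X}$ be the set of characters of $N$ that are trivial on the
stabiliser in $N$ of some element of $\Omega$. The elements of an $N$-orbit in
$\Omega$ share one stabiliser $K$. The number of characters trivial on $K$ is
$[N:K]$, which is the size of that $N$-orbit. Summing over the $N$-orbits gives
$|\mathcal{X}|\le|\Omega|$.

For $\gamma\in L$ we have
$\stab_N(\gamma\omega)=\gamma\,\stab_N(\omega)\,\gamma^{-1}$, so the character
$t\mapsto\chi(\gamma^{-1}t\gamma)$ is in $\mathcal{X}$. As $\GL(A)$ is
transitive on the seven non-trivial characters of $A$, we obtain $7^k$ distinct
characters in this way.
\end{proof}

\section{A Lower Bound for the Permanent}\label{sec:permanent}

We first state the lower bound and derive it from two properties of a single
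matrix. We then construct the matrix.

\subsection{The Degree Argument}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\ff$ be a field of characteristic other than two, and let $n\ge24$. Every
square symmetric arithmetic circuit over $\ff$ computing $\PERM_n$ has orbit
size greater than $1.1^{\lfloor n/24\rfloor}$.
\end{theorem}

The case of characteristic zero gives the main theorem of~\cite{DW}. Their
theorem for odd characteristic also follows, since a matrix symmetric circuit is
square symmetric and its orbits under the larger group are no smaller.

Put $r=\lfloor n/24\rfloor$ and $m=3r$, and let $N$ be as in
Section~\ref{sec:characters}. Call a subgroup of $N$ \emph{large} if it is
$\stab_N(\omega)$ for an element $\omega$ of some $\sym_n$-set whose orbit has
size at most $1.1^r$. Given an $n\times n$ matrix $M$ over $\ff[y_e:e\in E]$, a
polynomial $f$ and a set $F\subseteq E$, we write
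\[
  \widehat f(F)=\text{the coefficient of the monomial }\prod_{e\in F}y_e
  \text{ in } f(M).
\]

\begin{theorem}\label{thm:matrix}
There are a set $E$ of size $6r$ and an $n\times n$ matrix $M$, with entries
affine in the variables $y_e$ for $e\in E$, such that:
\begin{enumerate}
\item[(a)] if $f$ is fixed by a large subgroup, then $\widehat f(F)=0$ whenever
  $2r\le|F|\le4r$;
\item[(b)] if $f=\PERM_n$, then $\widehat f(E)\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:matrix}]
Say that $f$ is \emph{low} if $\widehat f(F)=0$ whenever $|F|\ge2r$. Constants
and variables are low, and so are sums of low polynomials. For products we have
the following.
\begin{equation}\tag{$*$}\label{eq:product}
  \text{A product of low polynomials, all fixed by the same large subgroup, is low.}
\end{equation}
Partial products are fixed by that subgroup too, so it suffices to consider two
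factors $f$ and $f'$. The coefficient
$\widehat{ff'}(F)=\sum_{F'\subseteq F}\widehat f(F')\,\widehat{f'}(F\setminus F')$
vanishes for $|F|>4r$ because both factors are low, and for $2r\le|F|\le4r$
by~(a). This proves~\eqref{eq:product}.

Let $C$ be square symmetric with $\ORB(C)\le1.1^r$. We show by induction that
$f_g$ is low for every gate $g$. By~(b), $C$ then does not compute $\PERM_n$.

Only a product gate $g$ needs an argument. The subgroup
$K=\stab_N(\mathcal{C}_g)$ is large by Lemma~\ref{lem:gates}, and it permutes
the members of $\mathcal{C}_g$, preserving multiplicities. For each $K$-orbit
$O$ of members, let $f_O$ be their product, taken with multiplicities. The
members of $O$ are low by induction. Since $N$ is abelian, they all have the
same stabiliser in $N$, and this is large by Lemma~\ref{lem:gates}. So $f_O$ is
low by~\eqref{eq:product}. Every $f_O$ is fixed by $K$, so a second use
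of~\eqref{eq:product} shows that $f_g=\prod_O f_O$ is low.
\end{proof}

\subsection{Construction}\label{sec:construction}

We now prove Theorem~\ref{thm:matrix}.

\paragraph{The Graph.}
Give each $v\in V$ two \emph{out-ports} $(v,1),(v,2)$ and two \emph{in-ports}
$(v,3),(v,4)$. Let $\pi$ be a bijection from the $6r$ out-ports to the $6r$
in-ports, and let $E$ be the set of pairs $((u,i),(v,j))$ with
$\pi(u,i)=(v,j)$. We think of $E$ as the edges of a directed graph on $V$, in
which loops and parallel edges are allowed. For $F\subseteq E$, let
$F_v\subseteq[4]$ be the set of those $i$ for which the port $(v,i)$ is used by
an edge of $F$. We say $F$ \emph{splits} $v$ if $F_v$ is neither $\emptyset$ nor
$[4]$, and we write $\beta(F)$ for the number of vertices that $F$ splits.

\begin{lemma}\label{lem:expander}
There is a choice of $\pi$ for which $7^{\beta(F)}>1.1^r$ whenever
$2r\le|F|\le4r$.
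\end{lemma}
\begin{proof}
Choose $\pi$ uniformly at random, and let $Z$ be the sum of $49^{-\beta(F)}$
over all $F\subseteq E$ with $2r\le|F|\le4r$. Each such $F$ is determined by the
set of ports it uses. A given set of ports arises in this way only if it has $k$
out-ports and $k$ in-ports, with $2r\le k\le4r$, and $\pi$ maps the former onto
the latter. This has probability $1/\binom{6r}{k}$, and
$\binom{6r}{k}\ge\binom{6r}{2r}\ge\binom62^r=15^r$. Of the $16$ sets of ports at
a vertex, $14$ split it. Summing over all sets of ports gives
\[
  \mathbb{E}[Z]\le15^{-r}\Bigl(2+\frac{14}{49}\Bigr)^{3r}
  <\Bigl(\frac{12}{15}\Bigr)^r<1.1^{-2r}.
\]
So for some $\pi$, every term of $Z$ is less than $1.1^{-2r}$.
\end{proof}

\paragraph{The Matrix.}
Fix $\pi$ as in Lemma~\ref{lem:expander}. Let $\chi_1,\chi_2,\chi_3$ be the
characters of $A$ given by its three coordinates, and let
$\chi_4=\chi_1\chi_2\chi_3$. Then, for $S\subseteq[4]$,
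\begin{equation}\label{eq:relation}
  \prod_{i\in S}\chi_i\ \text{ is trivial if, and only if, }\
  S=\emptyset\text{ or }S=[4].
\end{equation}
For an edge $e=((u,i),(v,j))$, let $B^e$ be the $n\times n$ matrix with entry
$\chi_i(a)\chi_j(b)$ in row $(u,a)$ and column $(v,b)$, for all $a,b\in A$, and
with zeros elsewhere. We define
\[
  M=I+\sum_{e\in E}y_eB^e .
\]

\paragraph{The Gap.}
For $e=((u,i),(v,j))$ and $t\in N$, put $\chi_e(t)=\chi_i(t_u)\chi_j(t_v)$. Then
$B^e_{tp,tq}=\chi_e(t)B^e_{pq}$ and $I_{tp,tq}=I_{pq}$ for all $p,q\in[n]$. So
$(tf)(M)$ is obtained from $f(M)$ by replacing each $y_e$ with $\chi_e(t)y_e$,
and hence
\begin{equation}\label{eq:equivariance}
  \widehat{tf}(F)=\chi_F(t)\,\widehat f(F),\qquad\text{where }
  \chi_F=\prod_{e\in F}\chi_e .
\end{equation}
The component of $\chi_F$ at $v$ is $\prod_{i\in F_v}\chi_i$.
By~\eqref{eq:relation}, the weight of $\chi_F$ is therefore $\beta(F)$.

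Suppose that $f$ is fixed by a large subgroup $K$ and that
$\widehat f(F)\ne0$. As $-1\neq1$ in $\ff$, equation~\eqref{eq:equivariance}
shows that $\chi_F$ is trivial on $K$. Lemma~\ref{lem:characters} gives
$7^{\beta(F)}\le1.1^r$, and so Lemma~\ref{lem:expander} rules out
$2r\le|F|\le4r$. This proves~(a).

\paragraph{The Permanent.}
Part~(b) follows from the next lemma, since $-16\ne0$ in $\ff$.

\begin{lemma}\label{lem:coefficient}
The coefficient of $\prod_{e\in E}y_e$ in $\perm(M)$ is $(-16)^m$.
\end{lemma}
\begin{proof}
Expand the permanent. A term contributing to this coefficient takes one entry
from each $B^e$, and diagonal entries from $I$ in all remaining rows. It is
therefore specified by a position in each $B^e$, such that the chosen rows are
distinct, the chosen columns are distinct, and the set of rows equals the set of
columns.

Choosing a position in the non-zero block of $B^e$ means assigning an element of
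$A$ to each of the two ports of $e$. If the ports $1,2,3,4$ of a vertex receive
$a,b,c,d$, the conditions say that $a\ne b$ and $\{c,d\}=\{a,b\}$, and the
vertex contributes the factor $\chi_1(a)\chi_2(b)\chi_3(c)\chi_4(d)$. The
choices at different vertices are independent, so the coefficient is
$\lambda^m$, where
\[
  \lambda=\sum_{a\ne b}\chi_1(a)\chi_2(b)
  \bigl(\chi_3(a)\chi_4(b)+\chi_3(b)\chi_4(a)\bigr).
\]
Taken over \emph{all} pairs $(a,b)$, this sum would be zero, because
$\chi_1\chi_3$ and $\chi_1\chi_4$ are non-trivial characters. Each of the eight
pairs with $a=b$ contributes $2$, because $\chi_1\chi_2\chi_3\chi_4$ is trivial.
Hence $\lambda=-16$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:matrix} and~\ref{thm:main}.

\subsection{Zero-One Inputs}\label{sec:zero-one}

The proof in~\cite{DW} evaluates the circuit only on $\{0,1\}$-matrices, and so
shows more than the statement about polynomials. Subdividing the edges of our
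graph recovers this as well.

\begin{theorem}\label{thm:zero-one}
Let $\ff$ be a field of characteristic other than two, and let $n\ge66$. Every
square symmetric arithmetic circuit over $\ff$ that agrees with $\PERM_n$ on all
$\{0,1\}$-matrices has orbit size greater than $1.1^{\lfloor n/66\rfloor}$.
\end{theorem}
\begin{proof}
Now put $r=\lfloor n/66\rfloor$ and $m=3r$, and take $E$ from
Lemma~\ref{lem:expander}. Let $\mathcal{H}$ be the set of the $14$ affine planes
in $A$, and identify $V\times(A\cup\mathcal{H})$ with a subset of $[n]$. The
groups $N$ and $L$ move the planes along with the points, and
Lemma~\ref{lem:characters} holds with the same proof.

For $e=((u,i),(v,j))$ and $c=\pm1$, let $z_{e,c}=(u,\chi_i^{-1}(c))$. These
indices are all distinct. For $y\in\{\pm1\}^E$, let $M(y)$ be the
$\{0,1\}$-matrix with ones on the diagonal, with
\[
  M(y)_{(u,a),\,z_{e,c}}=\frac{1+c\,\chi_i(a)}2,\qquad
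  M(y)_{z_{e,c},\,(v,b)}=\frac{1+c\,y_e\,\chi_j(b)}2
\]
for all $e,c,a,b$, and with zeros elsewhere. Redefine $\widehat f(F)$ as the
coefficient of $\prod_{e\in F}y_e$ in the unique multilinear polynomial that
agrees with $f(M(y))$ on $\{\pm1\}^E$. It depends only on the values of $f$ on
$\{0,1\}$-matrices.

An element $t\in N$ takes $z_{e,c}$ to $z_{e,\,c\chi_i(t_u)}$. Hence
$M(y)_{tp,tq}=M(y')_{pq}$, where $y'_e=\chi_e(t)y_e$. So
\eqref{eq:equivariance} still holds, and with it~(a). The product formula
becomes
$\widehat{ff'}(F)=\sum_{F'\subseteq E}\widehat f(F')\,\widehat{f'}(F\triangle F')$,
which still vanishes when $f,f'$ are low and $|F|>4r$. The argument of
Section~\ref{sec:main} therefore applies, and it remains to check~(b).

Read $M(y)$ as a directed graph. Its permanent counts the collections of
disjoint cycles that use no diagonal entry. Such a collection is made up of
paths $(u,a)\to z_{e,c}\to(v,b)$, at most two for each edge $e$. Classify the
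collections by the sets $P_e\subseteq\{u\}\times A$ and
$Q_e\subseteq\{v\}\times A$ of first and last points of the paths for $e$. The
$P_e$ must be pairwise disjoint, the $Q_e$ must be pairwise disjoint, and the
two unions must be equal. These conditions do not involve $y$. Given such sets,
the paths for different edges are chosen independently, and the number of
choices for $e$ is:
\begin{itemize}
\item $(1+y_e\chi_i(a)\chi_j(b))/2$, if $P_e=\{(u,a)\}$ and $Q_e=\{(v,b)\}$;
\item $1$, if both sets are empty, or if both have two elements, $\chi_i$ takes
  both values on $P_e$ and $\chi_j$ takes both values on $Q_e$;
\item $0$ otherwise.
\end{itemize}
Only the first case involves $y_e$. So the coefficient of $\prod_{e\in E}y_e$ is
$2^{-|E|}$ times the sum evaluated in Lemma~\ref{lem:coefficient}. It equals
$(-4)^m$, which is non-zero.
\end{proof}

\section{Concluding Discussion}

We have obtained the exponential lower bound for square symmetric circuits from
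a count of characters, a random graph and one character sum. The last of these
is where the permanent parts from the determinant. By~\eqref{eq:relation} we
have $B^eB^{e'}=0$ for all edges $e$ and $e'$, so the matrix of
Section~\ref{sec:construction} has $\det(M)=1$. This is consistent with the
small square symmetric circuits for the determinant given in~\cite{DW}.

The proof needs much less symmetry than it assumes. It uses only the group
generated by $N$ and $L$, a product of $m$ affine groups of order $1344$ each.
Theorem~\ref{thm:main} thus holds for circuits that are symmetric under just
this group of order $2^{O(n)}$, with orbits taken under it. It would be
interesting to know how small a group can still force exponential orbits.

Two limitations should be noted. The argument is specific to sums and products,
and we have not reproved the linear lower bound of~\cite{DW} on the counting
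width of the number of perfect matchings, which also applies to threshold
circuits. Moreover, we have not tried to optimise the constant in the exponent.
Ryser's formula gives symmetric circuits of size $O(n^22^n)$, so the bound is
tight up to this constant. What is its true value?

\begin{thebibliography}{99}

\bibitem{AD} M.~Anderson and A.~Dawar. On symmetric circuits and fixed-point
logics. \emph{Theory of Computing Systems}, 60(3):521--551, 2017.

\bibitem{BGIP} S.~Buss, D.~Grigoriev, R.~Impagliazzo, and T.~Pitassi. Linear
gaps between degrees for the polynomial calculus modulo distinct primes.
\emph{Journal of Computer and System Sciences}, 62(2):267--289, 2001.

\bibitem{CFI} J.-Y.~Cai, M.~F\"urer, and N.~Immerman. An optimal lower bound on
the number of variables for graph identification. \emph{Combinatorica},
12(4):389--410, 1992.

\bibitem{Clifford} A.~H.~Clifford. Representations induced in an invariant
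subgroup. \emph{Annals of Mathematics}, 38(3):533--550, 1937.

\bibitem{Curticapean} R.~Curticapean. Count on CFI graphs for \#P-hardness. In
\emph{SODA}, 2024.

\bibitem{DDPS} A.~Dawar, P.~Dwivedi, B.~Pago, and T.~Seppelt. Depth hierarchies
for symmetric algebraic circuits. arXiv:2611.23541, 2026.

\bibitem{DPS} A.~Dawar, B.~Pago, and T.~Seppelt. Symmetric algebraic circuits
and homomorphism polynomials. In \emph{ITCS}, 2026. arXiv:2502.06740.

\bibitem{DWdet} A.~Dawar and G.~Wilsenach. Lower bounds for symmetric circuits
for the determinant. In \emph{ITCS}, 2022. arXiv:2107.10986.

\bibitem{DWrank} A.~Dawar and G.~Wilsenach. Symmetric circuits for rank logic.
\emph{ACM Transactions on Computational Logic}, 23(1), 2022.

\bibitem{DW} A.~Dawar and G.~Wilsenach. Symmetric arithmetic circuits.
\emph{Theory of Computing}, 21(14):1--32, 2025. Preliminary version in
\emph{ICALP}, 2020. arXiv:2002.06451.

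\bibitem{DwPS} P.~Dwivedi, B.~Pago, and T.~Seppelt. Lower bounds in algebraic
complexity via symmetry and homomorphism polynomials. In \emph{STOC}, 2026.
arXiv:2601.09343.

\bibitem{Hyafil} L.~Hyafil. On the parallel evaluation of multivariate
polynomials. \emph{SIAM Journal on Computing}, 8(2):120--123, 1979.

\bibitem{LR} J.~M.~Landsberg and N.~Ressayre. Permanent v.\ determinant: an
exponential lower bound assuming symmetry. In \emph{ITCS}, 2016.

\bibitem{Pago} B.~Pago. Lower bounds for Choiceless Polynomial Time via
symmetric XOR-circuits. arXiv:2302.05426, 2023.

\bibitem{Pinsker} M.~S.~Pinsker. On the complexity of a concentrator. In
\emph{7th International Teletraffic Congress}, 1973.

\bibitem{Raz26} R.~Raz. Exponential lower bounds for non-commutative circuits.
arXiv:2612.06725, 2026.

\bibitem{Rossman} B.~Rossman. Subspace-invariant $\mathrm{AC}^0$ formulas.
\emph{Logical Methods in Computer Science}, 15(3), 2019.

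\bibitem{Valiant79} L.~G.~Valiant. Completeness classes in algebra. In
\emph{STOC}, pages 249--261, 1979.

\end{thebibliography}

\end{document}
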